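\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Standing assumptions}
\newtheorem*{problem}{MFG problem with common noise}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\P{{\mathcal P}}
\def\A{{\mathcal A}}
\def\V{{\mathcal V}}
\def\K{{\mathcal K}}
\def\X{{\mathcal X}}
\def\Lie{{\mathfrak L}}
\DeclareMathOperator{\dv}{div}

\title[Finite-dimensional effects of common noise]{Finite-dimensional effects of common noise in mean field games require translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

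\begin{document}

\begin{abstract}
Lacker and Webster showed that in a translation invariant mean field game the common noise only shifts a deterministic flow of measures. They suggested that many other games might admit a finite-dimensional description of this kind. We prove that, among smooth games on the torus with quadratic control cost, there are no others: the common noise has a finite-dimensional effect for all horizons and initial conditions if and only if the game is invariant. This equivalence needs no monotonicity. For monotone games with a non-invariant running cost we show more. At every positive time, the law of the equilibrium measure gives zero mass to every set of finite Hausdorff dimension. This holds for generic initial laws at which invariance fails, and for all initial laws under an explicit condition on the cost.
\end{abstract}

\maketitle

\section{Introduction}
Our aim is to decide when the common noise in a mean field game (MFG) moves the population through a finite-dimensional set of distributions. We study the following problem on the $d$-dimensional torus.

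\begin{problem}
\[
\begin{cases}
&\alpha^* \in \arg\min_\alpha\E\left[\int_0^T\big(\tfrac12|\alpha_t|^2+f(X^\alpha_t,\mu_t,B_t)\big)dt + g(X^\alpha_T,\mu_T,B_T)\right], \\
&dX^\alpha_t = \alpha_t\,dt + \sqrt2\,dW_t + \sigma_0\,dB_t, \\
&\mu_t = \text{Law}(X^{\alpha^*}_t \ | \ B).
\end{cases}
\]
\end{problem}

The common noise $B$ may displace the states, enter the costs as an aggregate shock, or do both. Suppose the costs do not involve $B$ and are unchanged when $x$ and $\mu$ are translated together. Lacker and Webster \cite{LW} observed that there is then an equilibrium $\mu_t=\bar\mu_t(\cdot-\sigma_0B_t)$ with $\bar\mu$ deterministic. Citing a multiplicative decomposition found in \cite{GLL}, they suggested that the common noise might have a finite-dimensional effect in many other classes of models. The question matters because, without such a reduction, the whole distribution is a state variable. In macroeconomics it has been standard since Krusell and Smith \cite{KS} to replace this distribution by a few statistics.

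We show that the problem above contains no other class. If the game is not invariant, then for some horizon and some smooth initial law the random measure $\mu_t$ is \emph{infinite-dimensional}: it has probability zero of lying in any given set of finite Hausdorff dimension. In particular, it is not a H\"older function of finitely many random variables, however these are chosen. A concrete case is
\[
f(x,\mu)=V(x)+(K*\mu)(x),\qquad g=0,\qquad \sigma_0=I,
\]
with $K$ smooth and positive definite. If $V$ is constant, $\mu_t$ lies on a $d$-dimensional orbit. If $V$ is not constant, $\mu_t$ is infinite-dimensional for every $t>0$ and generic initial laws. If $V$ is not a trigonometric polynomial, the same holds for every initial law.

The proof has three steps.
\begin{enumerate}
\item The dimension of the law of $\mu_t$ is bounded below by the rank of a family of Lie brackets on the space of measures.
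\item The brackets involve the solution of the master equation, which is not explicit. However, each bracket acts on the measure as a differential operator, and the mean field feedback does not affect its principal symbol. A linear relation among the brackets would make the measure smooth at some point and in some direction. This settles generic initial laws.
\item If the brackets have finite rank, the master equation forces the derivatives of the running cost with respect to the shock to span a finite-dimensional space. This gives a criterion that applies to every initial law.
\end{enumerate}

Earlier work on this question gives sufficient conditions. The translation argument of \cite{LW} is used, for example, in \cite{BZ,Djete}, and linear-quadratic models such as \cite{CFS} reduce to finite dimensions by direct computation. Lasry, Lions, and Seeger \cite{LLS} give conditions for a different reduction, in which the value function depends on the distribution through finitely many variables. We know of no earlier converse for MFGs.

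The use of Lie brackets is borrowed from two other subjects: finite-dimensional realizations of interest rate models \cite{BS,FT}, and nonexistence of finite-dimensional filters \cite{CM,OP}. Step (1) is a H\"ormander-type argument in the spirit of \cite{OP,BT,MP}. It uses the pathwise Doob--Meyer principle of \cite{FS} and the backward uniqueness method of \cite{BaT}. In those subjects the equation for the state is given, whereas here it is determined by an equilibrium. Steps (2) and (3) deal with this difficulty. Our construction of smooth solutions of the master equation adapts that of Cardaliaguet, Delarue, Lasry, and Lions \cite{CDLL}; see \cite{CCP} for the short time theory.

We do not treat local interactions, state-dependent volatilities, or the state space $\R^d$, where linear-quadratic games provide further finite-dimensional examples. The results concern exact reductions and place no limit on the accuracy of approximate ones.

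Section \ref{se:main} states the main results, and Section \ref{se:brackets} carries out the three steps. Section \ref{se:applications} applies them to monotone games and to more general dynamics. Section \ref{se:converse} proves the converse to the theorem of \cite{LW} and treats games in which the master equation may have no smooth solution.

\section{Main results} \label{se:main}
Let $\T=\R^d/2\pi\mathbb Z^d$, with normalized Lebesgue measure. Write $H^s$ for the Sobolev spaces on $\T$, $\|\cdot\|_s$ for their norms, and $H_0^{-s}$ for the distributions in $H^{-s}$ of total mass zero. Fix an integer $s_0>d/2+2$. The set $\P$ of probability measures is bounded in $H^{-s_0}$, and every norm $\|\cdot\|_{-s}$ with $s\ge s_0$ induces the weak topology on it. Let $\P_\infty$ be the set of smooth positive probability densities, with the $C^\infty$ topology. Both $\P$ and $\P_\infty$ are Baire spaces. A property holds for \emph{generic} $m$ in an open set $O\subset\P$ if the set where it holds is residual in $O$, and its trace on $\P_\infty$ is residual in $O\cap\P_\infty$.

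The image of $m$ under $x\mapsto x+q$ is denoted $m(\cdot-q)$. Let $\pi_Nm$ be the vector of Fourier coefficients $\hat m(n)$ with $|n|\le N$.

\begin{definition}
The \emph{dimension} of a set $S\subset\P$ is $\sup_N\dim_H\pi_N(S)$, where $\dim_H$ is Hausdorff dimension.
\end{definition}

This is at most the Hausdorff dimension of $S$ in any Wasserstein or Sobolev metric, because $\pi_N$ is Lipschitz for these metrics. In particular, H\"older images of subsets of $\R^k$ have finite dimension.

The common noise $B$ is a Brownian motion in $\R^\ell$ started at $z_0$, and $\sigma_0$ is a $d\times\ell$ matrix, possibly degenerate or zero. The operators $\nabla$, $\Delta$, and $\dv$ act on $x\in\T$. Derivatives in the shock $z\in\R^\ell$ are written $\partial_a$, for $1\le a\le\ell$, or $\partial_z^\gamma$ for a multi-index $\gamma$.

\begin{assumption}
The costs $f$ and $g$ extend to all distributions $m$. For every $s$, the maps $(m,z)\mapsto f(\cdot,m,z)$ and $(m,z)\mapsto g(\cdot,m,z)$ are $C^\infty$ from $H^{-s}\times\R^\ell$ to $H^s$. Each derivative is bounded, uniformly in $z$, when $m$ ranges over a bounded set.
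\end{assumption}

Convolutions with smooth kernels qualify, as do smooth functions of $x$ and finitely many smooth moments of $m$. We work in the frame that moves with the noise, setting
\[
\nu_t=\mu_t(\cdot+\sigma_0B_t),\qquad F(m,z)(x)=f\big(x+\sigma_0z,\,m(\cdot-\sigma_0z),\,z\big).
\]
Define $G$ from $g$ in the same way. Since $s$ is arbitrary, $F$ and $G$ also satisfy the standing assumptions.

\begin{definition}
The game is \emph{invariant} if $\nabla F(m,z)$ and $\nabla G(m,z)$ do not depend on $z$, for every $m\in\P$. The \emph{shock rank} at $(m,z)$ is the dimension of the linear span of $\{\partial_z^\gamma F(m,z):\gamma\ne0\}$ in $C^\infty(\T)$.
\end{definition}

Suppose $f$ and $g$ do not depend on $z$ and $\sigma_0$ has rank $d$. Then invariance means that $f$ and $g$ are translation invariant in the sense of \cite{LW}, up to adding functions of $m$ alone. Such functions do not affect the optimization.

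As in \cite{CDLL}, we identify equilibria with solutions of the stochastic MFG system. In this system $u$ is the value function in the moving frame and $-\nabla u$ is the optimal feedback.

\begin{definition}[Equilibrium]
Consider a filtered probability space on which $B$ is a Brownian motion, and write $\E_t$ for conditional expectation at time $t$. An \emph{equilibrium} from $(m_0,z_0)$ is an adapted pair $(u,\nu)$, with $u$ bounded in every $H^s$ and $\nu$ continuous in $\P$, such that
\begin{align}
&u_t=\E_t\Big[e^{(T-t)\Delta}G(\nu_T,B_T)+\int_t^Te^{(r-t)\Delta}\big(F(\nu_r,B_r)-\tfrac12|\nabla u_r|^2\big)dr\Big],\label{eq:hjb}\\
&\partial_t\nu_t=\Delta\nu_t+\dv(\nu_t\nabla u_t),\qquad \nu_0=m_0.\label{eq:fp}
\end{align}
It is \emph{strong} if it is adapted to the filtration of $B$, and \emph{weak} in general; compare \cite{CDL}. It is \emph{infinite-dimensional} if $P(\mu_t\in S)=0$ for every $t\in(0,T]$ and every $S\subset\P$ of finite dimension.
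\end{definition}

Let $\A$ be the class of maps $[0,T]\times\P\times\R^\ell\to C^\infty(\T)$ which, for every $s\ge s_0$, are $C^\infty$ with bounded derivatives from $[0,T]\times(\P,\|\cdot\|_{-s})\times\R^\ell$ to $H^s$. Derivatives $D_m^j$ on the convex set $\P$ are understood as bounded multilinear maps on $H_0^{-s}$ for which Taylor's formula holds. They are unique, since differences of probability measures span a dense subspace of $H_0^{-s}$.

\begin{definition}[Regular game]
The game is \emph{regular} if some $U\in\A$ solves the master equation
\begin{equation}\label{eq:master}
\partial_tU+D_mU\cdot\V+\tfrac12\Delta_zU+\Delta U-\tfrac12|\nabla U|^2+F=0,\qquad U(T,\cdot)=G,
\end{equation}
where $\V=\Delta m+\dv(m\nabla U)$.
\end{definition}

Proposition \ref{pr:regular} shows that monotone games are regular for every horizon, and that all games are regular for short horizons. A regular game has exactly one equilibrium from each initial condition, by Lemma \ref{le:unique}. We write $U_\gamma=\partial_z^\gamma U$.

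\begin{theorem}\label{th:main}
Suppose the game is regular, and fix $z_0$.
\begin{enumerate}
\item If the shock rank is infinite at every point of $\P_\infty\times\R^\ell$, then the equilibrium is infinite-dimensional for every $m_0\in\P$.
\item Let $O$ be the open set of $m\in\P$ such that, for some $\gamma\ne0$, either $\nabla\partial_z^\gamma F(m,z_0)\ne0$ or $\nabla U_\gamma(0,m,z_0)\ne0$. Then the equilibrium is infinite-dimensional for generic $m_0\in O$.
\end{enumerate}
\end{theorem}

Remark \ref{re:example} shows that ``generic'' cannot be replaced by ``every'' in part (2). The next two theorems assume neither monotonicity nor regularity. In the first, the implication from (1) to (2) is the construction of \cite{LW}.

\begin{theorem}\label{th:converse}
The following are equivalent.
\begin{enumerate}
\item The game is invariant.
\item For all $T$, $z_0$, and $m_0\in\P$, there is an equilibrium with $\mu_t=\bar\mu_t(\cdot-\sigma_0B_t)$ and $\bar\mu$ deterministic.
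\item For all $T$, $z_0$, and $m_0\in\P_\infty$, there is a weak equilibrium that is not infinite-dimensional.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:weak}
Suppose the shock rank is infinite at every point of $\P_\infty\times\R^\ell$. Let $(u,\nu)$ be any strong equilibrium, or any weak equilibrium in which $u$ has continuous paths. Let $N\ge1$, let $I\subset(0,T)$ be an interval of positive length, and let $M$ be a smooth map from an open subset of a Euclidean space to $C^\infty(\T)$. Then
\[
P\big(\mu_t=M(t,\pi_N\mu_t,B_t)\text{ for all }t\in I\big)=0.
\]
\end{theorem}

Thus finitely many moments do not determine the distribution smoothly, even on a short time interval and an event of small probability.

Below, ``Gronwall's lemma'' means its version with kernel $\tau^{-1/2}$, applied to Duhamel's formula together with the bound $\|e^{\tau\Delta}\|_{H^{k-1}\to H^k}\le C\tau^{-1/2}$ for $0<\tau\le T$.

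\section{Brackets and dimension}\label{se:brackets}
We begin with an arbitrary drift $b\in\A^d$. Set $\V(t,m,z)=\Delta m-\dv(m\,b(t,m,z))$. For a continuous path $\omega$ in $\R^\ell$, consider
\begin{equation}\label{eq:flow}
\partial_t\nu_t=\V(t,\nu_t,\omega_t),\qquad\nu_0=m_0\in\P.
\end{equation}
Let $J_{r,t}$ be the propagator of the linearized equation
\begin{equation}\label{eq:linear}
\partial_t\rho=D_m\V\cdot\rho=\Delta\rho-\dv(\rho\,b)-\dv\big(\nu_t\,(D_mb\cdot\rho)\big),
\end{equation}
where $b$ and $D_mb$ are evaluated at $(t,\nu_t,\omega_t)$.

\begin{lemma}\label{le:flow}
Equation \eqref{eq:flow} has a unique solution in $\P$, and $\nu_t\in\P_\infty$ for $t>0$. The map $\omega\mapsto\nu_t$ is $C^1$ from $C([0,T];\R^\ell)$ to $H^{-s_0}$, with derivative
\begin{equation}\label{eq:derivative}
h\longmapsto\sum_a\int_0^tJ_{r,t}\,\partial_a\V(r,\nu_r,\omega_r)\,h^a_r\,dr.
\end{equation}
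For every $s\ge s_0$, the operator $J_{r,t}$ is bounded and injective on $H_0^{-s}$.
\end{lemma}

\begin{proof}
A linear Fokker--Planck equation with spatially smooth drift has a unique solution, which stays in $\P$ and lies in $\P_\infty$ at positive times. By Gronwall's lemma, the solution is Lipschitz in the drift, so Picard iteration solves \eqref{eq:flow}. The same estimate constructs $J_{r,t}$ on each $H_0^{-s}$. Combined with Taylor's formula for $b$, it gives \eqref{eq:derivative} and the continuity of this derivative in $\omega$.

For injectivity we follow \cite{BaT}. Let $\rho$ solve \eqref{eq:linear} with $\rho_r\ne0$, and let $A=1-\Delta$. Choose $k$ so large that $\rho$ is $C^1$ in $H^{-k}$ and continuous in $H^{2-k}$. Then $\partial_t\rho+A\rho=R$ with $\|R\|_{-k}\le C\|\rho\|_{1-k}$. As long as $\rho\ne0$, the quotient $\Lambda=\|\rho\|_{1-k}^2/\|\rho\|_{-k}^2$ satisfies
\[
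\tfrac12\Lambda'=\frac{-\|(A-\Lambda)\rho\|_{-k}^2+(R,(A-\Lambda)\rho)_{-k}}{\|\rho\|_{-k}^2}\le C\Lambda.
\]
Thus $\Lambda$ stays bounded. Since $(\log\|\rho\|_{-k})'\ge-\Lambda-C\sqrt\Lambda$, the solution never vanishes.
\end{proof}

\begin{lemma}\label{le:unique}
A regular game has exactly one equilibrium from each initial condition. It is given by \eqref{eq:flow} with $b=-\nabla U$ and $\omega=B$, and $u_t=U(t,\nu_t,B_t)$.
\end{lemma}

\begin{proof}
It\^o's formula and \eqref{eq:master} show that this pair is an equilibrium. For an arbitrary equilibrium, set $\bar u_t=U(t,\nu_t,B_t)$ and $w=u-\bar u$. The same computation gives
\[
w_t=\E_t\int_t^Te^{(r-t)\Delta}\Big(D_mU\cdot\dv(\nu_r\nabla w_r)-\tfrac12\nabla(u_r+\bar u_r)\cdot\nabla w_r\Big)dr.
\]
Gronwall's lemma in $H^{s_0}$ yields $w=0$.
\end{proof}

The next lemma is an elementary case of the principle in \cite{FS}. Its exceptional null set does not depend on $\Gamma$, so $\Gamma$ may anticipate the path.

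\begin{lemma}\label{le:rough}
Almost every Brownian path $\omega$ has the following property. Let $I$ be an interval of positive length. Let $\Gamma(r,z)$ be a real function defined near the graph of $\omega$ over $I$, with every $\partial_z^\gamma\Gamma$ of class $C^1$. If $\Gamma(r,\omega_r)=0$ on $I$, then $\partial_z^\gamma\Gamma(r,\omega_r)=0$ for all $\gamma$ and $\partial_r\Gamma(r,\omega_r)=0$ on $I$.
\end{lemma}

\begin{proof}
Almost surely $\omega$ is $2/5$-H\"older. By Blumenthal's law, almost surely, for every rational $r$, every point of $\R^\ell$ is a limit point of $(\omega_{r+h}-\omega_r)/\sqrt h$ as $h\downarrow0$. At a rational $r$ inside $I$, Taylor's formula gives
\[
\nabla_z\Gamma(r,\omega_r)\cdot(\omega_{r+h}-\omega_r)=O(h^{4/5}).
\]
Hence $\nabla_z\Gamma(r,\omega_r)=0$, and this extends to $I$ by continuity. By iteration, all $z$-derivatives vanish along the path. Expanding to second order in $z$ now gives $h\,\partial_r\Gamma(r,\omega_r)=o(h)+O(h^{6/5})$.
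\end{proof}

A \emph{field} is a finite sum
\[
Z(t,m,z)=\sum_{|\alpha|\ge1}\partial_x^\alpha\big(c_\alpha(t,m,z)\,m\big),\qquad c_\alpha\in\A.
\]
For example, $\V$ is a field. Define
\[
[Z',Z]=D_mZ\cdot Z'-D_mZ'\cdot Z,\qquad\K Z=\partial_tZ+[\V,Z].
\]
These are again fields, since $D_mc\cdot Z\in\A$ for $c\in\A$. Let $\Lie$ be the smallest linear space of fields that contains every $\partial_a\V$ and is closed under $\K$ and every $\partial_a$. Write $\Lie(t,m,z)$ for the space of its values at a point. The identities
\[
[\partial_a\V,Z]=\partial_a\K Z-\K\partial_aZ,\qquad[\partial_aZ',Z]=\partial_a[Z',Z]-[Z',\partial_aZ]
\]
show by induction that $\Lie$ is also closed under brackets with $\partial_z^\gamma\V$, for every $\gamma\ne0$.

\begin{proposition}\label{pr:dimension}
Take $\omega=B$ in \eqref{eq:flow}, and let $\mu_t=\nu_t(\cdot-\sigma_0B_t)$. Let $0\le r<t\le T$. If $\dim\Lie(r,\nu_r,B_r)=\infty$ almost surely, then $P(\mu_t\in S)=0$ for every $S\subset\P$ of finite dimension.
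\end{proposition}

\begin{proof}
We first show that the derivative \eqref{eq:derivative}, restricted to directions with $h_0=0$, almost surely has infinite rank. Fix a path as in Lemma \ref{le:rough}, and suppose that the range $E$ of the derivative is finite-dimensional. Let $\varphi\in C^\infty(\T)$ annihilate $E$. For a field $Z$, set
\[
\Gamma_Z(\tau,z)=\langle J_{\tau,t}Z(\tau,\nu_\tau,z),\varphi\rangle,\qquad0\le\tau\le t.
\]
Since $\partial_\tau J_{\tau,t}=-J_{\tau,t}D_m\V$, we have
\[
\partial_a\Gamma_Z=\Gamma_{\partial_aZ},\qquad\partial_\tau\Gamma_Z(\tau,\omega_\tau)=\Gamma_{\K Z}(\tau,\omega_\tau).
\]
By \eqref{eq:derivative}, $\Gamma_Z(\tau,\omega_\tau)$ vanishes identically when $Z=\partial_a\V$. By Lemma \ref{le:rough}, it therefore vanishes for every $Z\in\Lie$. As $\varphi$ was an arbitrary annihilator of $E$, we get $J_{r,t}\Lie(r,\nu_r,\omega_r)\subset E$. Injectivity of $J_{r,t}$ gives $\dim\Lie(r,\nu_r,\omega_r)<\infty$, which has probability zero.

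It follows that the rank $k_N$ of the derivative of $\omega\mapsto\pi_N\nu_t$ at $B$ tends to infinity almost surely. Fix an integer $k>\dim S+d$. If $\mu_t\in S$, then $\pi_N\nu_t$ lies in the orbit of $\pi_N(S)$ under translations. This orbit is contained in a Borel set $S_N$ of Hausdorff dimension less than $k$.

Write $B=z_0+\sum_i\xi_ih_i$, with $(h_i)$ the Schauder functions and $(\xi_i)$ independent Gaussians. The $h_i$ span a dense subspace of the paths vanishing at $0$. So, on $\{k_N\ge k\}$, the derivative is injective on the span of some $k$ of them. Fix such a set of $k$ indices and condition on the other Gaussians. Then $\pi_N\nu_t$ is a $C^1$ function on $\R^k$. Where this function is an immersion it is locally bi-Lipschitz, so the preimage of $S_N$ there is Lebesgue null. Summing over the countably many index sets gives $P(\pi_N\nu_t\in S_N,\ k_N\ge k)=0$. Hence $P(\mu_t\in S)\le P(k_N<k)$, which tends to zero.
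\end{proof}

We now give two ways to show that $\Lie$ has infinite dimension. Call a distribution \emph{rough} if its wave front set is all of $\T\times(\R^d\setminus\{0\})$.

\begin{lemma}\label{le:symbol}
Let $Z=\dv(mv)$ with $v\in\A^d$. If $m$ is rough and $v(t,m,z)$ is not constant on $\T$, then $Z,\K Z,\K^2Z,\dots$ are linearly independent at $(t,m,z)$.
\end{lemma}

\begin{proof}
Write a field as $Qm$, where $Q$ is a differential operator of order $n\ge1$ with coefficients in $\A$. Let $Lm=-\dv(mb)$, with $b$ regarded as a coefficient. Then
\[
\K(Qm)=(Q\Delta-\Delta Q)m+(QL-LQ)m+(\partial_tQ+D_mQ\cdot\V)m+\dv\big(m\,(D_mb\cdot Qm)\big).
\]
The last three terms are operators of order at most $n$, with coefficients in $\A$, applied to $m$. In particular, the mean field feedback does not contribute at order $n+1$. If $p(x,\xi)=\sum_{|\alpha|=n}c_\alpha(x)\xi^\alpha$ represents the top-order part of $Q$, then $-2\xi\cdot\nabla p$ represents that of $Q\Delta-\Delta Q$. Thus $\K^jZ=Q_jm$, where $Q_j$ has order at most $j+1$ and top-order part
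\[
p_j(x,\xi)=(-2\xi\cdot\nabla)^j\big(\xi\cdot v(x)\big).
\]
Choose $n\in\mathbb Z^d\setminus\{0\}$ with $\hat v(n)\ne0$. The $n$-th Fourier coefficient of $p_j$ is $(-2i\xi\cdot n)^j\,\xi\cdot\hat v(n)$. So no $p_j$ vanishes identically.

Suppose $\sum_{j\le k}a_jQ_jm=0$ with $a_k\ne0$. This is a linear equation for $m$ with smooth coefficients, whose principal symbol is a nonzero multiple of $p_k$. By microlocal elliptic regularity \cite[Theorem 8.3.1]{Hor}, the wave front set of $m$ lies in $\{p_k=0\}$. This contradicts roughness.
\end{proof}

\begin{lemma}\label{le:generic}
Let $O\subset\P$ be open. Suppose that for every rough $m'\in O$ with a continuous positive density there are smooth functions $\rho$ of mean zero, arbitrarily small in $C^\infty$, such that $\dim\Lie(0,m'+\rho,z_0)=\infty$. Then $\dim\Lie(0,m,z_0)=\infty$ for generic $m\in O$.
\end{lemma}

\begin{proof}
A probability measure $\eta$ with a dense set of atoms is rough. Indeed, let $\chi$ be a smooth cutoff that is nonzero at an atom $x$. The average of $e^{in\cdot x}\widehat{\chi\eta}(n)$ over a cube of side $R$ tends to $\chi(x)\eta(\{x\})$ as $R\to\infty$, uniformly in the position of the cube. So $\widehat{\chi\eta}$ does not decay in any open cone.

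Each set $R_k=\{m:\dim\Lie(0,m,z_0)\ge k\}$ is open in $\P$. Fix $m\in O\cap\P_\infty$ and an integer $N$. For large $j$, the function $h=(1-\Delta)^{-j}(\eta-1)$ is rough, has mean zero, and belongs to $C^{N+1}$. Apply the hypothesis to $m'=m+\varepsilon h$ with $\varepsilon$ small. This gives elements of $R_k\cap C^{N+1}$ arbitrarily close to $m$ in $C^N$. Mollifying them, we see that $R_k\cap\P_\infty$ is dense in $O\cap\P_\infty$. Since $\P_\infty$ is dense in $\P$, the set $R_k$ is also dense in $O$. Now intersect over $k$.
\end{proof}

For the rest of this section the game is regular and $b=-\nabla U$. For $\gamma\ne0$, set
\[
Z_\gamma=\partial_z^\gamma\V=\dv(m\nabla U_\gamma)\in\Lie.
\]
Differentiating \eqref{eq:master} gives
\begin{equation}\label{eq:differentiated}
\begin{split}
-\partial_z^\gamma F={}&\big(\partial_tU_\gamma+D_mU_\gamma\cdot\V\big)+\sum_{0\ne\delta\le\gamma}\binom\gamma\delta D_mU_{\gamma-\delta}\cdot Z_\delta\\
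&+\tfrac12\Delta_zU_\gamma+\Delta U_\gamma-\tfrac12\sum_{\delta\le\gamma}\binom\gamma\delta\nabla U_\delta\cdot\nabla U_{\gamma-\delta}.
\end{split}
\end{equation}

\begin{lemma}\label{le:rank}
If $m\in\P_\infty$ and $\dim\Lie(t,m,z)<\infty$, then the shock rank at $(m,z)$ is finite.
\end{lemma}

\begin{proof}
All quantities are evaluated at $(t,m,z)$, and $\gamma,\delta$ range over nonzero multi-indices. Call a family \emph{finite} if its linear span is finite-dimensional. The kernel of $\iota(\psi)=\dv(m\nabla\psi)$ consists of the constants. So a family of smooth functions is finite whenever its image under $\iota$ is finite.

Since $\iota(U_\gamma)=Z_\gamma$, the family $\{U_\gamma\}$ is finite. Hence the terms on the second line of \eqref{eq:differentiated} form a finite family. Next,
\[
\K Z_\gamma=\iota\big(\partial_tU_\gamma+D_mU_\gamma\cdot\V\big)+\dv(\V\nabla U_\gamma)-D_m\V\cdot Z_\gamma.
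\]
The left side lies in $\Lie(t,m,z)$, and the last two terms are linear in the value of $U_\gamma$. Hence $\{\partial_tU_\gamma+D_mU_\gamma\cdot\V\}$ is finite. In the same way, the identity
\[
[Z_\delta,Z_\gamma]=\iota\big(D_mU_\gamma\cdot Z_\delta-D_mU_\delta\cdot Z_\gamma\big)+\dv\big(Z_\delta\nabla U_\gamma-Z_\gamma\nabla U_\delta\big)
\]
shows that the differences $D_mU_\gamma\cdot Z_\delta-D_mU_\delta\cdot Z_\gamma$ span a finite-dimensional space $E'$.

Choose $\delta_1,\dots,\delta_k$ such that the $Z_{\delta_i}$ span $E=\operatorname{span}\{Z_\delta\}$. Every $D_mU_\gamma\cdot Z_\delta$ is a linear combination of the functions $D_mU_\gamma\cdot Z_{\delta_i}$. Therefore it belongs to the finite-dimensional space
\[
E'+\sum_{i=1}^kD_mU_{\delta_i}\cdot E.
\]
Finally, $D_mU\cdot Z_\gamma\in D_mU\cdot E$. So the right side of \eqref{eq:differentiated} lies in a finite-dimensional space that does not depend on $\gamma$.
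\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For (1), fix $0<r<t$. Then $\nu_r\in\P_\infty$, so $\dim\Lie(r,\nu_r,B_r)=\infty$ by Lemma \ref{le:rank}. Apply Proposition \ref{pr:dimension}.

For (2), we use Proposition \ref{pr:dimension} with $r=0$. It suffices to check the hypothesis of Lemma \ref{le:generic}. Let $m'\in O$ be rough, with a continuous positive density. Note that a nonzero gradient field on $\T$ is never constant.

Suppose first that, for some $\gamma\ne0$, the map $\nabla U_\gamma(0,\cdot,z_0)$ does not vanish to infinite order at $m'$. By Taylor's formula and the density of smooth directions, $\nabla U_\gamma(0,m'+\rho,z_0)\ne0$ for some arbitrarily small smooth $\rho$ of mean zero. The measure $m'+\rho$ is still rough, and Lemma \ref{le:symbol} applies to $Z_\gamma$.

Otherwise, all these maps vanish to infinite order at $m'$. Since $m'\in O$, we have $\nabla\partial_z^\gamma F(m',z_0)\ne0$ for some $\gamma\ne0$. Taking the gradient of \eqref{eq:differentiated} gives
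\[
\partial_t\nabla U_\gamma(0,m',z_0)=-\nabla\partial_z^\gamma F(m',z_0)\ne0.
\]
Write $\nabla U_\gamma(t,m,z)=\nabla U_\gamma(0,m,z)+t\,v(t,m,z)$ with $v\in\A^d$. Correspondingly, $Z_\gamma=Z^0+tZ^1$ with $Z^1=\dv(mv)$. The operator $\K$ does not differentiate in $z$, so every $\K^jZ^0$ vanishes at $(0,m',z_0)$. At this point, therefore, $\K^jZ_\gamma=j\K^{j-1}Z^1$ for $j\ge1$. Lemma \ref{le:symbol}, applied to $Z^1$, gives $\dim\Lie(0,m',z_0)=\infty$.
\end{proof}

\section{Applications}\label{se:applications}
We first verify regularity. The game is \emph{monotone} if
\[
\langle f(\cdot,m,z)-f(\cdot,m',z),m-m'\rangle\ge0
\]
for all $m,m'\in\P$ and all $z$, and likewise for $g$. By differentiation and density, $\langle D_mF\cdot\rho,\rho\rangle\ge0$ and $\langle D_mG\cdot\rho,\rho\rangle\ge0$ on $\P$, for every distribution $\rho$ of mass zero. The continuation argument and duality estimate below follow \cite{CDLL}. We include the proof because we need derivatives of all orders.

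\begin{proposition}\label{pr:regular}
A monotone game is regular for every $T$. For arbitrary $f$ and $g$, there is $T_0>0$ such that the game is regular whenever $T\le T_0$.
\end{proposition}

\begin{proof}
Start the system at time $t_0$ from $(m,z)$, in the filtration of $B$, and replace $(F,G)$ by $(\theta F,\theta G)$ with $\theta\in[0,1]$. For $s\ge s_0$, let $\X_s$ be the space of bounded adapted processes $(u,\nu)$ in $H^{s+1}\times H^{-s}$ that are continuous in $L^2(\Omega)$ and have $\nu$ of mass one. Give it the distance induced by $\sup_t\operatorname{ess\,sup}_\Omega$. In Duhamel form, \eqref{eq:hjb}--\eqref{eq:fp} is a fixed point equation
\[
(u,\nu)=\mathcal T(\theta,m,z,u,\nu)
\]
on $\X_s$. The map $\mathcal T$ is $C^\infty$. Its derivatives are bounded on bounded sets, uniformly in $t_0$ and $z$.

\emph{Step 1: a priori bounds.} Consider a fixed point with $m\in\P$. Then $\nu$ takes values in $\P$. Solve pathwise the linear equation
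\[
\partial_tp+\Delta p-\nabla u\cdot\nabla p+\theta\nabla F=0,\qquad p_T=\theta\nabla G.
\]
The processes $\E_tp_t$ and $\nabla u_t$ satisfy the same linear Duhamel equation, so they coincide. The maximum principle now bounds $\|\nabla u\|_\infty$. Parabolic smoothing shows that $u$ lies in every $H^k$. The inequality $\||\nabla u|^2\|_{k-1}\le C\|\nabla u\|_\infty\|u\|_k$ and Gronwall's lemma then bound it in each $H^k$, uniformly in $(\theta,t_0,m,z)$.

\emph{Step 2: the linearized equation.} We claim that $I-D\mathcal T$ has a uniformly bounded inverse at each such fixed point, where $D$ is the derivative in $(u,\nu)$. Given a right-hand side, first solve the two linearized equations with the terms that couple them deleted. Call the solution $(\bar w,\bar\rho)$. Its norm $\kappa$ is bounded by a constant times that of the right-hand side. The remainder $(w,\rho)$ must satisfy
\begin{align*}
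&w_t=\E_t\Big[e^{(T-t)\Delta}\theta D_mG\cdot(\rho_T+\bar\rho_T)\\
&\qquad\qquad+\int_t^Te^{(r-t)\Delta}\big(\theta D_mF\cdot(\rho_r+\bar\rho_r)-\nabla u_r\cdot\nabla w_r\big)dr\Big],\\
&\partial_t\rho=\Delta\rho+\dv(\rho\nabla u)+\dv\big(\nu\nabla(w+\bar w)\big),\qquad\rho_{t_0}=0.
\end{align*}
Put $R_t=\E_t\sup_{r\ge t}\|\rho_r\|_{-s_0}$. For every $k$, and for $t\le r$, Gronwall's lemma gives
\begin{equation}\label{eq:twobounds}
\begin{split}
\|w_t\|_k&\le C_kR_t+C_{k,s}\kappa,\\
\|\rho_r\|_{-s_0}&\le C\|\rho_t\|_{-s_0}+C\int_t^r\!\!\int|\nabla w_\tau|\,d\nu_\tau\,d\tau+C_s\kappa.
\end{split}
\end{equation}
If $T$ is small, these two estimates bound $(w,\rho)$ by a multiple of $\kappa$. The required smallness does not depend on $s$.

In the monotone case, set $I_t=\E_t\int_t^T\int|\nabla w_r|^2d\nu_r\,dr$. Apply the product rule to $\langle w,\rho\rangle$ and discard the nonnegative terms involving $\langle D_mF\cdot\rho,\rho\rangle$ and $\langle D_mG\cdot\rho,\rho\rangle$. This gives
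\[
I_t\le\langle w_t,\rho_t\rangle+C\kappa\big(R_t+\sqrt{I_t}\big).
\]
By \eqref{eq:twobounds}, $R_t\le C(\|\rho_t\|_{-s_0}+\kappa+\sqrt{I_t})$. Combining these inequalities yields $\sqrt{I_t}\le C(\|\rho_t\|_{-s_0}+\kappa)$, and then $\|w_t\|_k\le C(\|\rho_t\|_{-s_0}+\kappa)$. A pathwise application of Gronwall's lemma to the second estimate in \eqref{eq:twobounds} bounds $(w,\rho)$ by a multiple of $\kappa$.

In both cases the bound persists if $D_mF$ and $D_mG$ are multiplied by a factor in $[0,1]$. When the factor is zero, the system is triangular and solvable. The method of continuity proves the claim.

\emph{Step 3: construction of $U$.} By Steps 1 and 2, the implicit function theorem applies at every fixed point, on neighborhoods of uniform size. Fixed points can thus be continued in $\theta$ in either direction, and distinct ones remain distinct. There is exactly one at $\theta=0$, and hence exactly one at $\theta=1$. Define $U(t_0,m,z)=u_{t_0}$. Applying the implicit function theorem in each $\X_s$ shows that $U$ is smooth in $(m,z)$, with all the bounds required by $\A$, uniformly in $t_0$.

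Conditioning and uniqueness give $u_t=U(t,\nu_t,B_t)$. For the solution started at $(t,m,z)$, we therefore have
\[
U(t,m,z)=\E\Big[e^{h\Delta}U(t+h,\nu_{t+h},B_{t+h})+\int_t^{t+h}e^{(r-t)\Delta}\big(F(\nu_r,B_r)-\tfrac12|\nabla u_r|^2\big)dr\Big].
\]
Since $\|\nu_{t+h}-m\|_{-s_0-2}\le Ch$, Taylor's formula in $(m,z)$ shows that $U$ is Lipschitz in $t$. The derivatives in $z$ and in the directions $\delta_y-m$ are uniform limits of finite differences, so they are continuous in $t$. They are also bounded with all derivatives in $y$. By interpolation, they are continuous in $t$ in all the required operator norms.

Dividing the last display by $h$ and letting $h\downarrow0$ now gives \eqref{eq:master}. This equation expresses $\partial_tU$ through derivatives in $(x,m,z)$. Induction on the number of time derivatives shows that $U\in\A$.
\end{proof}

Adding any nonconstant potential to a monotone game from the class of \cite{LW} destroys its finite-dimensional structure.

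\begin{corollary}\label{co:potential}
Let $\sigma_0$ have rank $d$, and let $f(x,m)=V(x)+f_0(x,m)$ with $f_0$ translation invariant. Suppose the game is monotone, and let $T$ be arbitrary.
\begin{enumerate}
\item If $V$ is not constant, the equilibrium is infinite-dimensional for generic initial laws.
\item If $V$ is not a trigonometric polynomial, the equilibrium is infinite-dimensional for every initial law.
\end{enumerate}
If $V$ is not a trigonometric polynomial, the conclusion of Theorem \ref{th:weak} holds even without monotonicity.
\end{corollary}

\begin{proof}
Here $F(m,z)=V(\cdot+\sigma_0z)+f_0(\cdot,m)$. If $V$ is not constant, then $O=\P$ in Theorem \ref{th:main}. If the shock rank is finite at some point, the derivatives of $V$ span a finite-dimensional space. For each $j$ there is then a nonzero polynomial $p_j$ with $p_j(\partial_{x_j})V=0$. So $\hat V(n)$ can be nonzero only when $p_j(in_j)=0$ for every $j$, and $V$ is a trigonometric polynomial.
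\end{proof}

Most of Section \ref{se:brackets} does not use the form of the control problem. It therefore applies to any MFG with constant volatilities and a smooth equilibrium drift, whatever its Hamiltonian. The resulting condition is exactly the decomposition of the drift assumed in \cite{LW}.

\begin{theorem}\label{th:drift}
Let $\sigma_0$ have rank $d$, and let $\beta\in\A^d$ be independent of $z$. Consider
\[
dX_t=\beta(t,X_t,\mu_t)\,dt+\sqrt2\,dW_t+\sigma_0\,dB_t,\qquad\mu_t=\mathrm{Law}(X_t\,|\,B).
\]
Exactly one of the following holds.
\begin{enumerate}
\item We have $\beta(t,x,m)=\beta_0(t,m)+\beta_1(t,x,m)$ with $\beta_1$ translation invariant. From every initial time and law, $\mu$ is a random translate of a deterministic flow.
\item There are $t_0<T$ and a nonempty open set $O\subset\P$ such that, for generic $\mu_{t_0}\in O$, we have $P(\mu_t\in S)=0$ for all $t>t_0$ and all $S$ of finite dimension.
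\end{enumerate}
\end{theorem}

\begin{proof}
In the moving frame the drift is $b(t,m,z)=\beta(t,\cdot+\sigma_0z,m(\cdot-\sigma_0z))$. Suppose some $\partial_ab$ is not constant on $\T$ at some point. Then the same is true on an open set of $m$, at some $t_0<T$ and some $z_0$. Lemmas \ref{le:symbol} and \ref{le:generic} and Proposition \ref{pr:dimension}, with initial time $t_0$, give (2).

Otherwise $b-\int b\,dx$ does not depend on $z$. Thus $\beta_1=\beta-\beta_0$ is translation invariant, where $\beta_0=\int\beta\,dx$. Let $\bar\mu$ solve the deterministic McKean--Vlasov equation with drift $\beta_1$. As in \cite{LW}, the solution is $\mu_t=\bar\mu_t(\cdot-q_t)$, where
\[
dq_t=\beta_0(t,\bar\mu_t(\cdot-q_t))\,dt+\sigma_0\,dB_t,\qquad q_{t_0}=0.
\]
Its values at time $t$ lie in a set of dimension at most $d$, which excludes (2).
\end{proof}

\begin{remark}\label{re:example}
A non-invariant game can have exceptional initial laws. Take $d=\ell=1$ and $\sigma_0=0$. Let $\chi$ be smooth, with $|\chi|\le3/4$ and $\chi(y)=y$ for $|y|\le1/2$. Set
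\[
U(m,z)(x)=-\frac{\sin z}{2y}\log(1+y\cos x),\qquad y=\chi\big(2\langle m,\cos\rangle\big),
\]
extended smoothly to $y=0$. Put $G=U$ and define $F$ by \eqref{eq:master}. This game is regular, and $O=\P$ in Theorem \ref{th:main}. Yet from the uniform law the equilibrium is $\mu_t=1+y_t\cos x$, where $\dot y_t=-y_t+\frac12\sin B_t$ and $y_0=0$.
\end{remark}

\section{Non-monotone games and the converse}\label{se:converse}

\begin{proof}[Proof of Theorem \ref{th:converse}]
Suppose (1) holds. Then $F(m,z)-F(m,0)$ and $G(m,z)-G(m,0)$ are constant in $x$. The deterministic MFG with the smooth costs $F(\cdot,0)$ and $G(\cdot,0)$ has a solution $(\bar u,\bar\mu)$, by the usual Schauder argument \cite{LL}. Take $\nu=\bar\mu$, and add to $\bar u_t$ the conditional expectation of these constant costs over $[t,T]$. The result is an equilibrium, so (2) holds. The translates of one measure form a set of dimension at most $d$, so (2) implies (3).

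Suppose (1) fails. Then $\nabla\partial_aF(m,z_0)\ne0$ or $\nabla\partial_aG(m,z_0)\ne0$ for some $a$, $m$, and $z_0$. Let $U$ solve \eqref{eq:master} for the horizon $T_0$ of Proposition \ref{pr:regular}. For a horizon $T\le T_0$, the solution is $U(T_0-T+t,\cdot)$. Its value at $t=0$ converges to $G$ with all derivatives as $T\downarrow0$. So, for small $T$, the set $O$ in Theorem \ref{th:main} contains $m$.

By that theorem and the Baire property of $\P_\infty$, the equilibrium from some $m_0\in\P_\infty$ is infinite-dimensional. By Lemma \ref{le:unique}, it is the only weak equilibrium. Hence (3) fails.
\end{proof}

The last proof replaces the master equation by It\^o calculus along a single equilibrium.

\begin{proof}[Proof of Theorem \ref{th:weak}]
By \eqref{eq:hjb}, $u$ is a semimartingale in every $H^s$, with drift
\[
-\Delta u+\tfrac12|\nabla u|^2-F(\nu,B).
\]
For a strong equilibrium it has a continuous version, so we may assume continuity throughout. Then $\nu$ is $C^1$ on $(0,T]$ with values in $\P_\infty$.

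\emph{Step 1: a minimal reduction.} Let $y_t\in\R^k$ consist of $k$ processes chosen among $t$ and the real and imaginary parts of the Fourier coefficients of $\nu_t$. A \emph{reduction of size $k$} is an identity
\[
\nu_t=M(y_t,B_t)\qquad\text{for all }t\in I,
\]
valid on an event $A$ of positive probability. Here $I\subset(0,T)$ is an interval of positive length, and $M$ is a smooth map from an open subset of $\R^k\times\R^\ell$ to $C^\infty(\T)$.

If the theorem fails, then a reduction exists, since $\pi_N\mu_t$ is a smooth function of $(\pi_N\nu_t,B_t)$. Choose one of minimal size $k\ge0$. After restricting the domain and normalizing, we may assume that $M$ takes values in $\P_\infty$. Below, ``along the path'' means at $(y_t,B_t)$ for $t\in I$, almost surely on $A$.

If a smooth real function $h(y,z)$ vanishes along the path, then so do its first derivatives. For the $z$-derivatives this is Lemma \ref{le:rough}. The set $\{h=0,\ \partial_{y_j}h\ne0\}$ is covered by countably many graphs expressing $y_j$ in terms of the other variables. If the path met this set with positive probability, one graph would contain it on a fixed subinterval with positive probability. That would give a reduction of size $k-1$. By iteration, $h$ vanishes to infinite order along the path.

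Apply Lemma \ref{le:rough} to the Fourier coefficients of $M(y_t,z)-\nu_t$. It shows that, along the path,
\[
\partial_aM=0,\qquad\partial_t\nu_t=\sum_j\dot y_t^j\,\partial_{y_j}M.
\]
Consequently each $\partial_aM$ vanishes to infinite order along the path.

\emph{Step 2: the value function.} Define smooth maps $e_0,\dots,e_k$ from the domain of $M$ to the mean-zero functions in $C^\infty(\T)$ by
\[
\dv(M\nabla e_0)=-\Delta M,\qquad\dv(M\nabla e_j)=\partial_{y_j}M\quad(1\le j\le k).
\]
Differentiating these elliptic equations shows that every $\partial_ae_j$ vanishes to infinite order along the path. By \eqref{eq:fp}, along the path,
\begin{equation}\label{eq:ansatz}
u_t-\int u_t\,dx=e_0(y_t,B_t)+\sum_{j=1}^k\dot y_t^j\,e_j(y_t,B_t).
\end{equation}

Shrink $A$ and $I$ so that the path stays in a fixed compact subset of the domain, and extend the $e_j$ smoothly from a neighborhood of that set. By \eqref{eq:fp}, each $\dot y^j$ is a continuous semimartingale with absolutely continuous drift. Both sides of \eqref{eq:ansatz} are thus continuous semimartingales. On $A$, their difference has zero quadratic variation over $I$, so their drifts agree for almost every $t\in I$.

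In It\^o's formula for the right side, all terms containing a $z$-derivative of some $e_j$ vanish. Comparing drifts, and using \eqref{eq:ansatz} in $\Delta u$ and $|\nabla u|^2$, shows that for almost every $t\in I$ the function $F(\nu_t,B_t)$ lies in the span of the finite list
\begin{equation}\label{eq:list}
1,\quad e_j,\quad\partial_{y_i}e_j,\quad\Delta e_j,\quad\nabla e_i\cdot\nabla e_j,
\end{equation}
evaluated at $(y_t,B_t)$.

\emph{Step 3: the shock rank.} Fix a path in $A$ for which the preceding statements hold. Choose a time inside $I$ at which the list \eqref{eq:list} has maximal rank, and select a basis from the list. On a smaller interval these functions remain independent, and they span the list along the path. Let $\Pi(y,z)$ be the $L^2$ projection onto their orthogonal complement. It is smooth near the path, and all its $z$-derivatives vanish along the path.

By Step 2 and continuity, $\Pi(y_t,B_t)F(\nu_t,B_t)=0$ on this interval. Apply Lemma \ref{le:rough} to the Fourier coefficients of $\Pi(y_t,z)F(\nu_t,z)$. We obtain
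\[
\Pi(y_t,B_t)\,\partial_z^\gamma F(\nu_t,B_t)=0\qquad\text{for every }\gamma.
\]
So the shock rank at $(\nu_t,B_t)$ is finite, which contradicts the hypothesis.
\end{proof}

\end{document}
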